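\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\Crit{\mathrm{Crit}}
\newcommand\eH{\varepsilon_{\mathcal{H}}}
\newcommand\finp{\hfill$\blacksquare$}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\title{The Goldenshluger-Lepski method\\ at and around its minimal penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bandwidth selection for kernel density estimators by the Goldenshluger-Lepski method, with quadratic loss. When the penalty is $a$ times the integrated variance, the method is known to fail for fixed $a<1$ and to work for fixed $a>1$. We find the exact order of its risk, uniformly in $a$, through the whole transition. If the smallest bandwidth is of order $1/n$, this order is the oracle risk plus $1-a+n^{-1/2}$ for $a\le1$, and the oracle risk plus $1/(n(a-1)+\sqrt n)$ for $a\ge 1$. So at the minimal penalty itself the estimator is consistent, but it cannot beat the rate $n^{-1/2}$. We characterize the kernels whose critical value is $1$. For the version of the method with two penalty constants, we compute the critical curve for a general kernel in any dimension, with or without oversmoothing. Finally, we give penalties that lead to an oracle inequality with leading constant one, and we show that penalties above the minimal one do not.
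\end{abstract}

\section{Introduction}

Pairwise comparison of estimators has been a main route to adaptive estimation since \citet{Lepski90}. In the form due to \citet{GL08,GL11}, it selects from a family $(\hat f_h)_{h\in\cH}$ with the help of auxiliary estimators $\hat f_{h,h'}$ and of a penalty $V$. With squared norms, the selected index minimizes
$$\max_{h'\in\cH}\big[\|\hat f_{h'}-\hat f_{h,h'}\|^2-V(h')\big]_++V(h).$$
Oracle inequalities are available when $V$ is large. To calibrate the method, one needs to know how small $V$ may be and what happens near that limit.

For model selection, this question led to the minimal penalties of \citet{BM07}; see the survey of \citet{Arlot19}. Minimal penalties were then computed for penalized least squares selection of linear estimators \citep{AB09} and of kernel density estimators \citep{LMRB16}. For the Goldenshluger-Lepski method, the reference result is Theorem~3 of \citet{LM16}. They consider univariate density estimation with $V(h)=a\|K_h\|^2/n$, without oversmoothing and under shape conditions on the kernel $K$. They show that the risk stays away from zero for fixed $a<1$, whereas an oracle inequality holds for fixed $a>1$. The value $a=1$ is not covered, and their bounds degenerate on both sides of it. They also propose to use two different constants in the two occurrences of $V$, and leave the study of that rule open. Later, \citet{LMR17} found the minimal and optimal penalties of another procedure, Penalized Comparison to Overfitting (PCO), which compares every estimator only with the one of smallest bandwidth. They ask, in their Section~3.2, whether the Goldenshluger-Lepski procedure can achieve a leading oracle constant $1+\varepsilon$.

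Our main result gives matching upper and lower bounds on the risk, uniformly in $a$. It reveals a third regime between explosion and adaptation: at $a=1$, for a smooth density, both the selected bandwidth and the risk are of order $n^{-1/2}$. We replace the shape conditions by the single inequality $K(0)\ge\|K\|^2$, which is necessary and sufficient for the critical value to be $1$. Along the way we correct the localization of the selected bandwidth stated by \citet{LM16}. All this follows from a phase diagram for the rule with two constants. We then answer the question of \citet{LMR17} for the criterion displayed above.

Concentration of the norms around their means is too coarse near $a=1$, since the leading terms cancel there. We show instead that the loss is comparable, sample by sample, to a single random variable: the largest excess of a squared stochastic error over its penalty. This variable is a maximum of degenerate $U$-statistics with a drift, and its size can be computed.

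Section~\ref{sec:frame} gives the framework and the upper bound. Section~\ref{sec:min} deals with the minimal penalty and Section~\ref{sec:opt} with the optimal one. A discussion follows, and the proofs are in Section~\ref{sec:proofs}.

\section{Framework and upper bound on the risk}\label{sec:frame}

Let $X_1,\dots,X_n$ be i.i.d.\ with a bounded density $f$ on $\R^d$, and let $\|.\|$ be the $L^2$ norm. Throughout the paper the kernel satisfies
\begin{description}
\item[(K)] $K$ is bounded, integrable, continuous at $0$, and $\int K=1$.
\end{description}
We index the estimators by the volume $h$ of the window, which is the usual bandwidth when $d=1$:
$$K_h(x)=\frac1hK\Big(\frac{x}{h^{1/d}}\Big),\quad \hat f_h(x)=\frac1n\sum_{i=1}^nK_h(x-X_i),\quad f_h=K_h*f,\quad v(h)=\frac{\|K\|^2}{nh}.$$
The finite set $\cH$ has extreme points $h_{\min}$ and $h_{\max}$, and always satisfies
\begin{description}
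\item[(H)] $h_{\min}\ge1/n$, the ratio of two consecutive elements lies in $[q,Q]$ for some fixed $1<q\le Q$, and $\eH:=|\cH|h_{\max}^2\le1$.
\end{description}
Some asymptotic statements also use
\begin{description}
\item[(H$_\infty$)] $nh_{\min}$ is bounded, $nh_{\max}\to\infty$ and $\eH\to0$.
\end{description}
The set $\{e^{-k}:\lceil2\log\log n\rceil\le k\le\lfloor\log n\rfloor\}$ of \citet{LM16} satisfies both.

The auxiliary estimator $\hat f_{h,h'}$ is built on the kernel $K_{h,h'}=K_{h\vee h'}$ (\emph{plain rule}) or $K_{h,h'}=K_h*K_{h'}$ (\emph{rule with oversmoothing}). Results hold for both rules unless we say otherwise. Given two penalties $V_1,V_2$, we put
\begin{gather*}
\Delta(h,h')=\|\hat f_{h'}-\hat f_{h,h'}\|^2,\qquad B(h)=\max_{h'\in\cH}[\Delta(h,h')-V_1(h')]_+,\\
\Crit(h)=B(h)+V_2(h).
\end{gather*}
Let $\hat h$ be any minimizer of $\Crit$ over $\cH$ and let $\ell=\|\hat f_{\hat h}-f\|^2$ be the loss. Except in Section~\ref{sec:opt},
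$$V_1=av,\qquad V_2=bv.$$
The plain rule with $b=a$ is the procedure of \citet{LM16}. The benchmark is
$$R=\min_{h\in\cH}\{D^2(h)+v(h)\},\qquad D(h)=\max_{h'\in\cH,\,h'\le h}\|f_{h'}-f\|,$$
and $h_*$ denotes a point where this minimum is attained. By Plancherel's formula, $D(h)$ is comparable to $\|f_h-f\|$ if the Fourier transform $\mathcal FK$ satisfies
\begin{description}
\item[(M)] $|1-\mathcal FK(t\omega)|\le C|1-\mathcal FK(\omega)|$ for all $\omega\in\R^d$ and $0<t\le1$.
\end{description}
This holds for every centered probability kernel with finite variance, because $|1-\mathcal FK(\omega)|$ is then comparable to $|\omega|^2\wedge1$. We use {\bf(M)} only to bound the risk from below by a multiple of $R$.

The letters $c,C$ stand for positive constants. In nonasymptotic statements they depend only on $K,q,Q$, on the number $A$ below, on $\|f\|_\infty$ and on the radius of a ball carrying half of the mass of $f$. In asymptotic statements, $f,K,q,Q$ are fixed.

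The central quantity of the paper is
$$\Gamma(a)=\frac{1-a+\sqrt{h_{\min}}}{nh_{\min}}\quad\text{if }a\le1,\qquad\quad \Gamma(a)=\frac1{n(a-1+\sqrt{h_{\min}})}\quad\text{if }a\ge1.$$

\begin{prop}\label{prop:up}
Let $A\ge1$. For all $a\in[0,A]$ and $b\in[1/A,A]$, we have $\E\ell\le C(R+\Gamma(a))$.
\end{prop}

The constant does not blow up at $a=1$, and no Pythagoras type inequality is required of the kernel. In its place we use the identity
$$\frac{\|K_{h'}-K_{h,h'}\|^2}n=v(h')-\kappa\Big(\frac{h'}h\Big)v(h),\qquad \kappa(x):=\frac{2\langle K_x,K_{1,x}\rangle-\|K_{1,x}\|^2}{\|K\|^2}.$$
The functions $K_{1,x}$ are bounded in $L^1\cap L^\infty$, so $\kappa$ is bounded on $(0,\infty)$. As $x\to0$, we have $K_{1,x}\to K$ in $L^2$, and $\langle K_x,K_{1,x}\rangle\to K(0)$ by dominated convergence. Hence, for both rules,
\begin{equation}\label{bstar}
\lim_{x\to0}\kappa(x)=b_*:=\frac{2K(0)}{\|K\|^2}-1.
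\end{equation}
For the Gaussian, rectangular, Epanechnikov and biweight kernels on $\R$, which we call the classical kernels, $b_*$ equals $2\sqrt2-1$, $1$, $3/2$ and $13/8$ respectively.

All our results rest on the next lemma. Write
$$Z(h)=\|\hat f_h-f_h\|^2-v(h),\quad r(h)=\|f_h-f\|^2+v(h),\quad s(h,h')=\|(K_{h'}-K_{h,h'})*f\|,$$
and note that $s(h,h')\le CD(h)$ for all $h,h'\in\cH$.

\begin{lemma}\label{lem:exp}
For each $\tau\in(0,1/2]$ there is a random variable $W\ge0$, which does not depend on the penalties, such that $\E W\le C\tau^{-3}\eH\,v(h_{\max})$ and, for all $h,h'\in\cH$,
\begin{gather}
|Z(h)|\le\tau v(h)+W,\label{E1}\\
\big|\|\hat f_h-f\|^2-r(h)\big|\le\tau r(h)+W,\label{E2}\\
\big|\Delta(h,h')-v(h')-Z(h')-s^2(h,h')+\kappa(h'/h)v(h)\big|\le\tau\big(s^2(h,h')+v(h)\big)+W.\label{E3}
\end{gather}
\end{lemma}

Expansions of this kind are used by \citet{LMRB16} and \citet{LMR17}. What matters here is that the fluctuation $Z(h')$ is kept in \eqref{E3}, so that the error contains no multiple of $v(h')$.

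\section{Minimal penalty}\label{sec:min}

We start with a single constant $b=a$, which may depend on $n$. The notation $\xi_n\asymp_P\gamma_n$ means that $\liminf_n\P(1/t\le\xi_n/\gamma_n\le t)\to1$ as $t\to\infty$.

\begin{thm}\label{thm:main}
Let $A\ge1$ and $b=a\in[1/A,A]$.

$\bullet$ Assume {\bf(M)} and $K(0)>\|K\|^2$. There exist $c,C>0$ such that, as soon as $\eH\le c$,
\begin{equation}\label{main}
c\,(R+\Gamma(a))\le\E\|\hat f_{\hat h}-f\|^2\le C\,(R+\Gamma(a)).
\end{equation}
If in addition $\Gamma(a)/R\to\infty$ as $n\to\infty$, then $\ell\asymp_P\Gamma(a)$ and $\hat h\asymp_P1/(n\Gamma(a))$.

$\bullet$ For the plain rule with the rectangular kernel on $\R$, for which $K(0)=\|K\|^2$, assume that $f''\in L^2$ and $\eH\to0$. Then \eqref{main} holds for large $n$, with constants independent of $n$ and $a$.
\end{thm}

The first part covers the other three classical kernels, for every bounded density. Under {\bf(H$_\infty$)} the theorem reads as follows.
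$$\begin{array}{c|c|c|c}
 & a\le1-n^{-1/2} & |a-1|\le n^{-1/2} & a\ge1+n^{-1/2}\\ \hline
\text{order of the risk} & R+(1-a) & R+n^{-1/2} & R+1/(n(a-1))
\end{array}$$
So the estimator is consistent if and only if $\liminf a\ge1$. When $R=o(n^{-1/2})$, the risk is $O(R)$ if and only if $a-1$ is at least of order $1/(nR)$. For the usual rate $R\asymp n^{-4/5}$, the smallest admissible excess $a-1$ is thus of order $n^{-1/5}$.

The next result tells for which kernels the critical value is $1$.

\begin{thm}\label{thm:fixed}
Let $b=a$.

$\bullet$ Assume $K(0)\ge\|K\|^2$ and {\bf(H$_\infty$)}, and fix $a\in(0,1)$. Then $\liminf_n\E\ell>0$, and there exist $c_a,C_a>0$ such that, for large $n$,
$$\P\Big(\frac a{1-a}<\frac{\hat h}{h_{\min}}\le C_a\Big)\ge1-e^{-c_a\sqrt n}.$$

$\bullet$ Assume $K(0)<\|K\|^2$. Then there exists $a_0<1$, depending only on $K$, such that $\E\ell\le CR$ for all $a\in[a_0,A]$.
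\end{thm}

Theorem~3 of \citet{LM16} (we refer to the arXiv version) states that, for every $a<1$, one has $\hat h<3h_{\min}$ outside an event of probability $C(\log n)^2e^{-(\log n)^2/C}$. By Theorem~\ref{thm:fixed}, this is not correct for $a\ge3/4$: the factor $3$ must be replaced by one that grows as $a\uparrow1$. In their proof, the positive part is dropped when the supremum defining $B(h)$ is evaluated, and this is not allowed for $h$ close to $h_{\min}$. Their conclusion that the risk does not tend to zero is correct.

We now let $a$ and $b$ differ. Put $\bar v=v(h_{\min})$ and
$$\beta(h)=\max_{h'\in\cH}\big[(1-a)v(h')-\kappa(h'/h)v(h)\big]_+,\qquad b_c(a)=b_*\vee\max_{h\in\cH}\frac{(1-a)\bar v-\beta(h)}{v(h)}.$$
The curve $b_c$ does not depend on $f$. Since $\beta(h)$ is at least $0$ and at least the term $h'=h_{\min}$,
\begin{equation}\label{curve}
\frac{(1-a)\bar v-\beta(h)}{v(h)}\le\min\Big\{(1-a)\frac h{h_{\min}},\ \kappa\Big(\frac{h_{\min}}h\Big)\Big\}.
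\end{equation}
For the plain rule with $0\le K\le K(0)$, we have $\kappa\le b_*$ on $(0,1]$, and so $b_c(a)=b_*$ for every $a$.

\begin{thm}\label{thm:two}
Let $A\ge1$, $a\in[0,A]$ and $b\in[1/A,A]$.
\begin{itemize}
\item[(i)] If $b\ge b_c(a)+1/A$, then $\E\ell\le CR$.
\item[(ii)] If $b\le b_c(a)-1/A$ and $\eH\le c$, then $\E\ell\ge c\,\Gamma(a)-CR$. If moreover $\Gamma(a)/R\to\infty$, then $\ell\asymp_P\Gamma(a)$ and $v(\hat h)\asymp_P\Gamma(a)$.
\item[(iii)] If {\bf(M)} holds and $\eH\le c$, then $\E\ell\ge cR$.
\end{itemize}
\end{thm}

Under {\bf(M)}, the risk is therefore of exact order $R$ above the curve and $R+\Gamma(a)$ below it.

Here is the mechanism. Let
$$Y(h)=\|\hat f_h-f_h\|^2-av(h)=(1-a)v(h)+Z(h),\qquad M=\max_{h\in\cH}Y(h)_+.$$
When $M$ is much larger than $R$ and $a$ is close to $1$, the criterion behaves like $[M-b_*v(h)]_++bv(h)$. If $b<b_*$, it decreases with $v(h)$ until $v(h)$ reaches $M/b_*$, and $M$ is of order $\Gamma(a)$. The quantity $b_*v(h)$ is not new: it is the minimal penalty found by \citet{LMRB16} for penalized least squares, and it plays the same role for PCO.

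\section{Optimal penalty}\label{sec:opt}

The answer to the question of \citet{LMR17} depends on the side of the minimal penalty on which $V_1$ lies. Above it, the leading constant cannot be one on a fine grid.

\begin{prop}\label{prop:neg}
Consider the plain rule with a classical kernel. Assume $f''\in L^2$, {\bf(H$_\infty$)} and $n^{1/5}h_{\max}\to\infty$. Let $V_1\ge av$ for some fixed $a>1$, and let $V_2$ be any strictly decreasing function of $h$. Then
$$\liminf_{n\to\infty}\frac{\E\ell}{\min_{h\in\cH}\E\|\hat f_h-f\|^2}\ge\frac25\,4^{4/5}Q^{-5}>1.21\,Q^{-5}.$$
\end{prop}

The constant one is reached by taking $V_1$ too small at $h_{\min}$ on purpose. This can even be done with a single penalty.

\begin{thm}\label{thm:opt}
Assume {\bf(H$_\infty$)} and one of the following.
\begin{itemize}
\item[(a)] $V_1=av$ with $a\in[0,1)$ fixed, $V_2(h)=2K(0)/(nh)$, and $\sup_{(0,1]}\kappa<b_*+1$.
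\item[(b)] $V_1=V_2=V$, where $V(h)=3\bar v/4$ if $h\le\Theta h_{\min}$ and $V(h)=2K(0)/(nh)$ otherwise. Here $\Theta$ is any fixed number larger than a constant that depends only on $K$.
\end{itemize}
Then for every $\varepsilon>0$ there exists $C_\varepsilon$ such that, for large $n$,
$$\E\|\hat f_{\hat h}-f\|^2\le(1+\varepsilon)\min_{h\in\cH}\E\|\hat f_h-f\|^2+C_\varepsilon\|f_{h_{\min}}-f\|^2.$$
\end{thm}

The condition on $\kappa$ in (a) holds for the plain rule whenever $0\le K\le K(0)$. The last term also appears in the oracle inequality for PCO, and it is $O(n^{-2})$ for a classical kernel if $f'\in L^2$. PCO is known to be formally a degenerate case of the Goldenshluger-Lepski method \citep{VLMR}. Our proof shows that, with the penalties above, the full criterion reduces to it by itself, with high probability. From that point on, the argument is essentially that of \citet{LMR17}.

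\section{Discussion}

With one constant, the calibration problem is sensitive in a precise sense. For a twice differentiable density on $\R$, the order of the risk falls from $n^{-1/5}$ to $n^{-4/5}$ as $a$ moves from $1-n^{-1/5}$ to $1+n^{-1/5}$.

To gain stability, \citet{LM16} suggest detecting a jump at some $\hat a$ and then taking $b=2\hat a$. Theorem~\ref{thm:two} supports this for the plain rule and the classical kernels. In these four cases $b_c\equiv b_*<1.83$, so $b=2$ yields an oracle inequality for every $a\in[0,A]$. The proof of (i) gives $\ell\le C(R+W)$ simultaneously for all admissible $(a,b)$, so the pair may be chosen from the data within that region. However, the factor $2$ is not universal. For the Gaussian kernel on $\R^2$ we have $b_*=3$, and $b=2$ does not remove the transition. By Theorem~\ref{thm:opt}, the natural choice is $b=2K(0)/\|K\|^2$.

Some cases remain outside our results. On the curve $b=b_c(a)$ we only have Proposition~\ref{prop:up}, apart from the second part of Theorem~\ref{thm:main}, which needs a smooth density. We do not treat anisotropic bandwidths, other $L^p$ losses, or the criterion of \citet{GL11} with unsquared norms.

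\section{Proofs}\label{sec:proofs}

Let $P$ be the law of $X_1$, let $\nu=n^{-1}\sum_i\delta_{X_i}-P$, and write $\tilde L(x)=L(-x)$. By {\bf(H)}, a sum of a nonzero power of $h$ over a subset of $\cH$ is at most a constant times its largest term. Also $|\cH|\le C\log(2n)$ and $c/n\le v(h_{\max})\le R$.

\subsection{Proof of Lemma~\ref{lem:exp}}

For a bounded integrable function $G$, put
$$U(G)=\iint G(x-y)\,\nu(dx)\nu(dy)-\frac{G(0)}n.$$
Then $\langle L_1*\nu,L_2*\nu\rangle=\langle L_1,L_2\rangle/n+U(\tilde L_1*L_2)$, and in particular $Z(h)=U(\tilde K_h*K_h)$. We say that $G$ has \emph{scale} $h$ if $\|G\|_1\le C$ and $\sup|G|\le C/h$. We call it \emph{nondegenerate} if moreover $|G|\ge c/h$ on a cube of volume $ch$ centered at $0$. This is the case for $\tilde K_h*K_h$, because $\tilde K*K$ is continuous and positive at $0$.

\begin{lemma}\label{lem:U}
We have $\E U(G)^2\le C(\|G\|^2+\|G\|_1^2)/n^2$. If $G$ has scale $h\in[1/n,1]$, then $\E U(G)^4\le C/(n^4h^2)$. If moreover $G$ is nondegenerate and $h\le c$, then for both signs
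$$\P\big(\pm U(G)\ge c/(n\sqrt h)\big)\ge c.$$
\end{lemma}

\begin{proof}
Symmetrizing $G$ does not change $U(G)$, so we take $G$ even. (The nondegenerate functions that we use are already even, and we prove the last claim for even $G$ only.) Let
$$g(x,y)=G(x-y)-G*f(x)-G*f(y)+\langle G*f,f\rangle.$$
This kernel is symmetric, $\E g(x,X_1)=0$, and $|g(x,y)-G(x-y)|\le3\|f\|_\infty\|G\|_1$. The double integral in $U(G)$ equals $n^{-2}\sum_{i,j}g(X_i,X_j)$, so
\begin{equation}\label{hoeff}
|U(G)-n^{-2}\Sigma|\le C\|G\|_1/n,\qquad\Sigma:=\sum_{i\ne j}g(X_i,X_j).
\end{equation}
The first claim follows from $\E\Sigma^2=2n(n-1)\E g^2$, where $\E g^k$ means $\E g^k(X_1,X_2)$.

If $G$ has scale $h$, then
\begin{equation}\label{gbounds}
\sup|g|\le C/h,\qquad\sup_x\E|g(x,X_1)|\le C.
\end{equation}
Hence $m(x):=\E g^2(x,X_1)\le C/h$ and $\E g^4\le C/h^3$. A term in the expansion of $\E\Sigma^4$ vanishes unless each index occurs at least twice. By the Cauchy-Schwarz inequality, the remaining terms with four, three and two distinct indices are bounded by $(\E g^2)^2$, $\E m^2(X_1)$ and $\E g^4$ respectively. So $\E\Sigma^4\le C(n^4h^{-2}+n^2h^{-3})\le Cn^4h^{-2}$, which is the second claim.

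For the last claim, cover a ball of mass at least $1/2$ by $N\le C/h$ disjoint cubes, so small that $|G(x-y)|\ge c/h$ when $x,y$ lie in the same cube. By the Cauchy-Schwarz inequality, $X_1$ and $X_2$ fall in the same cube with probability at least $1/(4N)$. So $\E G^2(X_1-X_2)\ge c/h$, and for small $h$
\begin{equation}\label{glow}
\E g^2\ge c/h.
\end{equation}
With $U=U(G)$, \eqref{hoeff} then gives $\E U^2\ge c/(n^2h)$ and $|\E U|\le C/n$. By H\"older's inequality, $\E|U|\ge(\E U^2)^{3/2}(\E U^4)^{-1/2}\ge c/(n\sqrt h)$. So the positive and negative parts of $U$ both have mean at least $c/(n\sqrt h)$ for small $h$. We conclude by applying the Paley-Zygmund inequality to each of them.
\end{proof}

Now fix $h,h'$, and write $L=K_{h'}-K_{h,h'}$ and $s=s(h,h')$. Expanding $\|L*f+L*\nu\|^2$ gives
\begin{equation}\label{exact}
\Delta(h,h')=v(h')+Z(h')-\kappa(h'/h)v(h)+s^2+2s\,\zeta(h,h')+T(h,h'),
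\end{equation}
where $\zeta(h,h')=\langle L*f,L*\nu\rangle/s$ (or $0$ if $s=0$) and
$$T(h,h')=U\big(\tilde K_{h,h'}*K_{h,h'}-2\tilde K_{h'}*K_{h,h'}\big).$$
The function inside $U$ has scale $h$, so $\E T^4\le C/(n^4h^2)$. Next, $\zeta=\nu(\tilde L*u)$ for some deterministic $u$ with $\|u\|\le1$, and
\begin{equation}\label{lin}
P(\tilde L*u)^2\le\|f\|_\infty\|L\|_1^2\le C,\qquad\sup|\tilde L*u|\le\|L\|\le C\sqrt n.
\end{equation}
Therefore $\E\zeta^4\le C/n^2$. We have $|2s\zeta|\le\tau s^2+\zeta^2/\tau$. Using $(x-t)_+\le x^p/t^{p-1}$ with $p=2$ and $p=4$, we get
$$\E\Big[\frac{\zeta^2}\tau-\frac{\tau v(h)}2\Big]_++\E\Big[|T|-\frac{\tau v(h)}2\Big]_+\le\frac{Ch}{\tau^3n}.$$
In the same way, $\|\hat f_h-f\|^2=r(h)+2\|f_h-f\|\zeta'+Z(h)$, where $\zeta'$ and $Z(h)$ obey the same moment bounds as $\zeta$ and $T$. Let $W$ be the sum, over all $h$ and $h'$, of the corresponding positive parts. Then \eqref{E1}--\eqref{E3} hold, and $\E W\le C|\cH|h_{\max}/(\tau^3n)\le C\tau^{-3}\eH v(h_{\max})$.
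\finp

\subsection{The size of $M$}

\begin{lemma}\label{lem:M}
We have $\E M\le C\Gamma(a)$. If $\eH\le c$, then $\E M\ge c\,\Gamma(a)-Cv(h_{\max})$. If $\Gamma(a)/v(h_{\max})\to\infty$, then $M\asymp_P\Gamma(a)$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} By Lemma~\ref{lem:U}, $\E|Z(h)|\le C/(n\sqrt h)$. Summing over $h$ gives $\E M\le(1-a)_+\bar v+C/(n\sqrt{h_{\min}})$. If $a=1+\delta>1$, we also have $\E Y(h)_+\le\E Z(h)^4/(\delta v(h))^3\le Ch/(n\delta^3)$, so
$$\E M\le\sum_{h\le\delta^2}\frac{Ch}{n\delta^3}+\sum_{h>\delta^2}\frac C{n\sqrt h}\le\frac C{n\delta}.$$
These two bounds give $\E M\le C\Gamma(a)$.

\emph{Lower bound in mean.} By Lemma~\ref{lem:U}, $\E Z(h)_+\ge c/(n\sqrt h)$ for all $h\in\cH$. If $a\le1$, then $\E M\ge\E Z(h_{\min})_+$ and $\E M\ge\E Y(h_{\min})\ge(1-a)\bar v-C/n$, which is enough. If $a=1+\delta>1$, then $\E M\ge c/(n\sqrt h)-\delta v(h)$. This is at least $c/(2n\sqrt h)$ when $\sqrt h\ge C_1\delta$, for a suitable $C_1$. The smallest such $h\in\cH$ satisfies $\sqrt h\le C(\delta+\sqrt{h_{\min}})$, and so $\E M\ge c\,\Gamma(a)$. If there is no such $h$, then $\Gamma(a)\le C/(n\sqrt{h_{\max}})\le Cv(h_{\max})$ and there is nothing to prove.

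\emph{Lower bound in probability.} By the upper bound and Markov's inequality, it remains to show that $\P(M\le\gamma_n)\to0$ for every positive sequence $\gamma_n=o(\Gamma(a))$. We may pass to subsequences. If $(1-a)/\sqrt{h_{\min}}\to+\infty$, then $Y(h_{\min})/\Gamma(a)\to\|K\|^2$ in probability and we are done. So assume that this ratio is bounded above. With $\lambda=|1-a|+\sqrt{h_{\min}}$, we then have $\Gamma(a)\asymp1/(n\lambda)$, and hence $\lambda=o(h_{\max})$.

Fix an integer $k$. If $\omega_n\to\infty$ slowly enough, we can pick $h_j\in\cH$ with $h_j\asymp\lambda^2\omega_n^j$ for $1\le j\le k$, such that $h_k\to0$ and $n\sqrt{h_k}\,\gamma_n\to0$. Moreover $nh_1\to\infty$ and $n\sqrt{h_j}\,|1-a|v(h_j)\to0$. Let $g_j$ be the kernel $g$ associated with $\tilde K_{h_j}*K_{h_j}$. By \eqref{gbounds} and \eqref{glow}, $\sigma_j^2:=\E g_j^2\asymp1/h_j$.

We use Theorem~1 of \citet{Hall84}. Let $H_n$ be bounded symmetric kernels with $\E H_n(x,X_1)=0$, and let $J_n(x,y)=\E[H_n(x,X_1)H_n(y,X_1)]$. If $(\E J_n^2+n^{-1}\E H_n^4)/(\E H_n^2)^2\to0$, then $\sum_{i\ne j}H_n(X_i,X_j)/(2n^2\E H_n^2)^{1/2}$ converges in law to $\mathcal N(0,1)$.

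Take $H_n=\sum_jt_jg_j/\sigma_j$ with $\sum_jt_j^2=1$. The hypotheses follow from \eqref{gbounds}:
\begin{itemize}
\item For $i<j$, $|\E g_ig_j|\le C/h_j=o(\sigma_i\sigma_j)$, so $\E H_n^2\to1$.
\item $\E H_n^4\le\sup H_n^2\cdot\E H_n^2=O(1/h_1)=o(n)$.
\item $\sup_x\E|H_n(x,X_1)|=O(\sqrt{h_k})$. By Schur's test, the operator with kernel $H_n$ on $L^2(P)$ has norm $O(\sqrt{h_k})$, so $\E J_n^2=O(h_k)\E H_n^2\to0$.
\end{itemize}
By \eqref{hoeff} and the Cram\'er-Wold device, the vector $(nZ(h_j)/(\sqrt2\sigma_j))_{j\le k}$ converges in law to a standard Gaussian vector. Therefore
$$\limsup_n\P(M\le\gamma_n)\le\limsup_n\P\big(Y(h_j)\le\gamma_n\text{ for all }j\le k\big)=2^{-k},$$
and $k$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:up}}

The following notation is also used in the next two subsections. Let $\eta=1/A$. By \eqref{bstar}, there is $x_0\in(0,1)$ such that $|\kappa-b_*|\le\eta/8$ on $(0,x_0]$. We apply Lemma~\ref{lem:exp} with $\tau=\eta x_0/8$ and put $S=R+W$, so that $\E S\le CR$. Let $\Phi(h,h')=\Delta(h,h')-av(h')$. By \eqref{E3} and \eqref{E1}, for all $h,h'$,
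\begin{gather}
Y(h')-Cv(h)-W\le\Phi(h,h')\le Y(h')+C(D^2(h)+v(h))+W,\label{C1}\\
Y(h')\le(1-a+\tau)v(h')+W\le2v(h')+W.\label{C2}
\end{gather}

We now use the argument of \citet{GL11}. Since $\hat f_{h,h'}=\hat f_{h',h}$,
$$\ell\le3\Delta(h_*,\hat h)+3\Delta(\hat h,h_*)+3\|\hat f_{h_*}-f\|^2.$$
Since $a\le A^2b$,
$$\Delta(h_*,\hat h)+\Delta(\hat h,h_*)\le B(h_*)+av(\hat h)+B(\hat h)+av(h_*)\le2A^2\,\Crit(h_*).$$
With \eqref{E2} and then \eqref{C1}, this gives
\begin{equation}\label{up}
\ell\le C(B(h_*)+S)\le C(M+S).
\end{equation}
We conclude by taking expectations and using Lemma~\ref{lem:M}.
\finp

\subsection{Proof of Theorem~\ref{thm:two}}

\textbf{Part (i).} We show that $\ell\le CS$. By \eqref{up}, we may assume $B(h_*)>0$. Let $h'$ attain the maximum in $B(h_*)$. By \eqref{C1},
\begin{equation}\label{star}
\Crit(\hat h)\le\Crit(h_*)\le Y(h')+CS.
\end{equation}
By \eqref{star}, \eqref{C2} and \eqref{up}, we are done whenever $v(h')\le CS$. In particular we may assume $h'\le h_*$.

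Suppose first that $h'\le x_0\hat h$. Since $b\ge b_*+\eta$, \eqref{E3} gives
$$\Crit(\hat h)\ge\Phi(\hat h,h')+bv(\hat h)\ge Y(h')+\tfrac12s^2(\hat h,h')+\tfrac\eta2v(\hat h)-W.$$
So $s^2(\hat h,h')+v(\hat h)\le CS$ by \eqref{star}. Moreover
$$\|f_{\hat h}-f\|\le s(h',\hat h)+s(\hat h,h')+\|f_{h'}-f\|\le s(\hat h,h')+CD(h_*).$$
Hence $r(\hat h)\le CS$, and $\ell\le CS$ by \eqref{E2}.

Suppose now that $h'>x_0\hat h$, so that $\eta v(\hat h)\ge8\tau v(h')$. By \eqref{E1} and \eqref{E3},
$$B(\hat h)\ge\beta(\hat h)-\tau\bar v-\tau v(\hat h)-2W.$$
By the definition of $b_c$, $\beta(\hat h)+bv(\hat h)\ge(1-a)\bar v+\eta v(\hat h)$. We also have $\Crit(\hat h)\ge bv(\hat h)\ge\eta v(\hat h)$. Together these give
$$\Crit(\hat h)\ge(1-a-\tau)_+\bar v+\tfrac\eta2v(\hat h)-2W\ge(1-a+3\tau)v(h')-2W.$$
On the other hand, \eqref{star} and \eqref{C2} give $\Crit(\hat h)\le(1-a+\tau)v(h')+CS$. Thus $v(h')\le CS$.

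\medskip
\noindent\textbf{Part (ii).} The key step is the inequality
\begin{equation}\label{low}
M\le C(v(\hat h)+S).
\end{equation}

\emph{Case 1: $b\le b_*-\eta/2$.} Let $\theta\le x_0/8$ be a small constant. We may assume $S\le\theta M$. Then $v(h_*)\le\theta M$. Also $M\le2\bar v+\theta M$ by \eqref{C2}, so $\theta M\le\bar v$. Let $h_1$ be the smallest element of $\cH$ with $v(h_1)\le\theta M$. Then
$$h_1\le h_*,\qquad D^2(h_1)\le R,\qquad\theta M/Q\le v(h_1)\le\theta M.$$
Let $h'$ maximize $\Phi(h_1,\cdot)$. The left side of \eqref{C1}, at a maximizer of $Y$, gives $\Phi(h_1,h')\ge(1-C\theta)M$. The right side then gives $Y(h')\ge(1-C\theta)M$. Here $C$ does not depend on $\theta$. So for $\theta$ small, $B(h_1)=\Phi(h_1,h')>0$ and $Y(h')\ge M/2$. By \eqref{C2}, $v(h')\ge M/8$, and so $h'/h_1\le8\theta\le x_0$. Therefore, by \eqref{E3},
$$\Crit(h_1)\le Y(h')+\big(b-b_*+\tfrac\eta8+\tau\big)v(h_1)+CS\le Y(h')-\frac{\eta\theta}{4Q}M+CS.$$
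With the same $h'$, \eqref{C1} gives $\Crit(\hat h)\ge Y(h')-Cv(\hat h)-W$. Since $\Crit(\hat h)\le\Crit(h_1)$, the term $Y(h')$ cancels and \eqref{low} follows.

\emph{Case 2: $b>b_*-\eta/2$.} Then $b_c(a)\ge b+\eta>b_*$, so some $h_0\in\cH$ satisfies
$$\beta(h_0)+bv(h_0)\le(1-a)\bar v-\eta v(h_0).$$
By \eqref{curve}, $\kappa(h_{\min}/h_0)\ge b+\eta>b_*+\eta/2$. Hence $h_{\min}/h_0>x_0$, that is, $\eta v(h_0)>8\tau\bar v$. If $h_0>h_*$, then $\bar v\le R/x_0$. Otherwise $D^2(h_0)\le R$, and \eqref{E1} and \eqref{E3} give
$$\Crit(h_0)\le\beta(h_0)+bv(h_0)+2\tau\bar v+CS\le(1-a-6\tau)\bar v+CS,$$
whereas $\Crit(\hat h)\ge\Phi(\hat h,h_{\min})\ge(1-a-\tau)\bar v-Cv(\hat h)-2W$. In both situations $\bar v\le C(v(\hat h)+S)$. As $M\le2\bar v+W$, \eqref{low} follows.

By \eqref{low}, \eqref{E2} and \eqref{up},
$$cM-CS\le v(\hat h)\le2\ell+2W\le C(M+S).$$
Since $\E S\le CR$ and $v(h_{\max})\le R$, all the claims of (ii) follow from Lemma~\ref{lem:M}.

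\medskip
\noindent\textbf{Part (iii).} Under {\bf(M)}, $r(h)\ge cR$ for all $h$. So $\ell\ge cR-W$ by \eqref{E2}, and $\E W\le C\eH R$.
\finp

\subsection{Proof of Theorem~\ref{thm:main}}

In both parts, the upper bound is Proposition~\ref{prop:up}, and $\E\ell\ge cR$ by Theorem~\ref{thm:two}(iii).

\medskip
\noindent\textbf{First part.} Here $b_*>1$. If $a\le(1+b_*)/2$, Theorem~\ref{thm:two}(ii) applies after enlarging $A$. A convex combination of its lower bound with $\E\ell\ge cR$ gives \eqref{main}. If $a>(1+b_*)/2$, then $\Gamma(a)\le C/n\le CR$, so \eqref{main} holds again. The second case is eventually excluded when $\Gamma(a)/R\to\infty$, so the statements in probability also follow from (ii).

\medskip
\noindent\textbf{Second part.} For a classical kernel and $f''\in L^2$, Plancherel's formula and dominated convergence show that $h^{-2}(f_h-f)\to\frac12(\int u^2K)f''$ in $L^2$. Let $\mu>0$ be the norm of this limit. Uniformly in $h'\le h$, as $h\to0$,
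\begin{equation}\label{bias}
\|f_h-f\|=\mu h^2+o(h^2),\qquad s(h,h')=\mu(h^2-h'^2)+o(h^2).
\end{equation}
In particular $R\ge cn^{-4/5}$.

Suppose that the lower bound fails. Then along some subsequence, with some $a=a_n$, we have $\E\ell=o(R+\Gamma(a))$. Since $\E\ell\ge cR$ and $v(\hat h)\le2\ell+2W$, this gives $R+\E v(\hat h)=o(\Gamma(a))$. As $v(h_{\max})\le R$ and $\Gamma(a)\le C\bar v$, we can choose a deterministic $h_1\in\cH$ with
$$R+\E v(\hat h)=o(v(h_1)),\qquad v(h_1)=o(\Gamma(a)).$$
Then $h_1\le h_*$ eventually, $h_1=o(n^{-1/5})$, and $h_1/\hat h\to0$ in probability. Put $u_n=1/(n\sqrt{h_1})$.

Let $h'$ maximize $\Phi(h_1,\cdot)$. By Lemma~\ref{lem:M}, $S+v(h_1)=o_P(M)$. As in Case~1 above, with probability tending to one, $B(h_1)=\Phi(h_1,h')>0$ and $v(h')\ge M/8$. So $h'/h_1\to0$ in probability. For the rectangular kernel, $\kappa=1$ on $(0,1]$. By \eqref{exact}, for $h\ge h'$,
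$$\Phi(h,h')+av(h)=Y(h')+(a-1)v(h)+s^2(h,h')+2s(h,h')\zeta(h,h')+T(h,h').$$
The left side equals $\Crit(h_1)$ at $h=h_1$, and it is at most $\Crit(\hat h)$ at $h=\hat h$. So, with probability tending to one,
$$0\le(a-1)_+v(h_1)+\big[2s^2(h_1,h')-\tfrac12s^2(\hat h,h')\big]+3\max\zeta^2+T(h_1,h')-T(\hat h,h'),$$
where the maximum runs over all pairs of bandwidths. The first term is eventually at most $(a-1)_+\Gamma(a)\le1/n=o(u_n)$. By \eqref{bias}, the bracket is negative with probability tending to one. Next, $\E\max\zeta^2\le(|\cH|^2\max\E\zeta^4)^{1/2}\le C|\cH|/n=o(u_n)$.

It remains to treat $T$. Let $T_0(h)=U(K_h*K_h-2K_h)$. For $t\le h$, the function $K_h-K_t*K_h$ is bounded by $1/(2h)$ and vanishes outside a set of measure $4t$. So Lemma~\ref{lem:U} gives $\E|T(h,t)-T_0(h)|\le C\sqrt t/(nh)$ and $\E|T_0(h)|\le C/(n\sqrt h)$. Summing over $\cH$, we get for every $\varepsilon\in(0,1)$
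$$\E\max_{t\le\varepsilon h_1}|T(h_1,t)-T_0(h_1)|+\E\max_{h\ge h_1/\varepsilon}\ \max_{t\le h}|T(h,t)|\le C\sqrt\varepsilon\,u_n.$$
Hence $T(h_1,h')-T(\hat h,h')=T_0(h_1)+o_P(u_n)$, and so $T_0(h_1)\ge-o_P(u_n)$. But the even function $K_h*K_h-2K_h$ is at most $-1/(2h)$ on $[-h,h]$, so it is nondegenerate. Lemma~\ref{lem:U} gives $\P(T_0(h_1)\le-cu_n)\ge c$, a contradiction.
\finp

\subsection{Proof of Theorem~\ref{thm:fixed}}

\textbf{First part.} Here constants may depend on $a$. Under {\bf(H$_\infty$)} we have $\bar v\asymp1$, $\Gamma(a)\asymp1$, $D(h_{\max})\to0$ and $R\to0$. Since $b=a<1\le b_*\le b_c(a)$, Theorem~\ref{thm:two}(ii) gives $\liminf\E\ell>0$.

For the localization we use Theorems~1.1 and~1.2 of \citet{KR05}. Let $N=\sup_g\nu(g)$, over a countable class with $\sup|g-Pg|\le m$ and $\mathrm{Var}\,g(X_1)\le\sigma^2$. Then
$$\P(|N-\E N|\ge t)\le2\exp\Big(-\frac{nt^2}{2\sigma^2+4m\E N+3mt}\Big).$$
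We apply this to $N=\|L*\nu\|=\sup_u\nu(\tilde L*u)$, where $L=K_{h'}-K_{h,h'}$ and $u$ runs over a countable dense subset of the unit ball of $L^2$. By \eqref{lin}, $\sigma^2\le C$ and $m\le C\sqrt n$. By Lemma~\ref{lem:U},
$$\big|\E N-\|L\|/\sqrt n\big|\le\E|U(\tilde L*L)|^{1/2}\le Cn^{-1/4},$$
and in particular $\E N\le C$. Finally $|\sqrt{\Delta(h,h')}-N|\le CD(h_{\max})\to0$. By a union bound, for every fixed $\gamma>0$ and large $n$,
\begin{equation}\label{unif}
\P\Big(\max_{h\in\cH}|B(h)-\beta(h)|\le\gamma\bar v/4\Big)\ge1-e^{-c_\gamma\sqrt n}.
\end{equation}

Let $\rho=(b_*-a)/2>0$, and choose $x_1>0$ with $\kappa\ge a+\rho$ on $(0,x_1]$. In $\beta(h)$, the brackets with $h'\le x_1h$ are at most $(1-a)\bar v-(a+\rho)v(h)$, and the others are at most $Cv(h)$. The first bound exceeds the second once $h/h_{\min}$ is larger than a constant. Taking the smallest such $h\in\cH$, we find a fixed $\gamma>0$ with $\min_h\{\beta(h)+av(h)\}\le(1-a-\gamma)\bar v$. On the event in \eqref{unif}, we then have
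$$\beta(\hat h)+av(\hat h)\le(1-a-\gamma/2)\bar v.$$
Since $\beta\ge0$, this gives $\hat h/h_{\min}>a/(1-a)$. Since $\beta(h)\ge(1-a)\bar v-Cv(h)$, it also gives $\hat h/h_{\min}\le2C/\gamma$.

\medskip
\noindent\textbf{Second part.} Now $b_*<1$. Let $\rho=(1-(b_*)_+)/4$, and choose $x_1\in(0,1)$ with $\kappa\le b_*+\rho$ on $(0,x_1]$. Let $a_0=1-\rho x_1$. For $a\ge a_0$, \eqref{curve} gives
$$b_c(a)\le\max\{b_*+\rho,\ (1-a)_+/x_1\}\le1-3\rho\le a-2\rho.$$
So Theorem~\ref{thm:two}(i) applies after enlarging $A$.
\finp

\subsection{Proof of Proposition~\ref{prop:neg}}

With $\mu$ as in \eqref{bias}, define $h^\sharp\asymp n^{-1/5}$ by $\mu^2(h^\sharp)^4=v(h^\sharp)$. Let $h_2$ be the largest element of $\cH$ not exceeding $h^\sharp$. By \eqref{bias}, $s^2(h_2,h')\le(1+o(1))v(h_2)$ for all $h'\le h_2$. For a classical kernel, $K(xu)\ge K(u)\ge0$ when $0<x\le1$, so $\kappa\ge1$ on $(0,1]$. Take $\tau=\min\{1/2,(a-1)/4\}$. For all $h'\le h_2$, \eqref{E1} and \eqref{E3} give
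$$\Delta(h_2,h')-V_1(h')\le(1-a+3\tau+o(1))v(h_2)+2W.$$
For $h'>h_2$ we have $\Delta(h_2,h')=0$. Since $\E W=o(v(h_2))$, it follows that $B(h_2)=0$ with probability tending to one. As $V_2$ is strictly decreasing, we then have $\hat h\ge h_2\ge h^\sharp/Q$.

By \eqref{bias}, $r(xh^\sharp)=(1+o(1))(x^4+1/x)v(h^\sharp)$ uniformly over $xh^\sharp\in\cH$. For $x\ge1/Q$ we have $x^4+1/x\ge2Q^{-4}$. So \eqref{E2}, with $\tau$ now arbitrarily small, gives $\E\ell\ge(2Q^{-4}-o(1))v(h^\sharp)$. On the other hand, $\cH$ contains a point $xh^\sharp$ with $4^{-1/5}/Q\le x\le4^{-1/5}$, and there $x^4+1/x\le5\cdot4^{-4/5}Q$. Since $\E\|\hat f_h-f\|^2\le r(h)$, the result follows.
\finp

\subsection{Proof of Theorem~\ref{thm:opt}}

Note that $2K(0)/(nh)=(b_*+1)v(h)$. In case (b), we require $\Theta\ge1\vee8|b_*|$ and $|\kappa-b_*|\le1/2$ on $(0,1/\Theta]$, and we put $\cH'=\{h\in\cH:h>\Theta h_{\min}\}$. In case (a), we put $\cH'=\cH$. In both cases there is a fixed $\gamma\in(0,1/4]$ such that
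\begin{align}
\bar v-V_1(h_{\min})&\ge\gamma\bar v+[v(h')-V_1(h')]_+&&\text{for all }h'\ne h_{\min},\label{gap}\\
1+b_*-\kappa(h_{\min}/h)&\ge\gamma&&\text{for all }h\in\cH'.\label{coef}
\end{align}
For \eqref{gap}, use $v(h')\le\bar v/q$ and, in case (b), $v(h')-V(h')=-b_*v(h')\le\bar v/8$ on $\cH'$.

Let $h_\circ$ minimize $r$ over $\cH$. Then $r(h_\circ)\to0$ and $\bar v\asymp1$, so $h_\circ\in\cH'$ for large $n$. Fix $\tau\le\gamma/4$ and consider the event $\Omega=\{W\le\sqrt{\eH}\}$. Below, the terms $o(1)$ are deterministic.

On $\Omega$, \eqref{E1} and \eqref{E3} give $|\Delta(h_\circ,h')-v(h')|\le\tau\bar v+o(1)$ for all $h'$. By \eqref{gap}, for large $n$ the maximum in $B(h_\circ)$ is positive and is attained at $h_{\min}$. In case (b), we get $\Crit(h_\circ)\le(1/4+\tau)\bar v+o(1)<3\bar v/4$, so $\hat h\in\cH'$. Define
$$\Pi(h)=\Delta(h,h_{\min})-V_1(h_{\min})+(b_*+1)v(h).$$
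In both cases we obtain $\Pi(\hat h)\le\Crit(\hat h)\le\Crit(h_\circ)=\Pi(h_\circ)$.

Write $s(h)=s(h,h_{\min})$. By \eqref{E3}, up to a term that does not depend on $h$ and an error of at most $\tau(s^2(h)+v(h))+W$, $\Pi(h)$ equals
$$s^2(h)+\big(1+b_*-\kappa(h_{\min}/h)\big)v(h).$$
With \eqref{coef}, this first gives $v(\hat h)=o(1)$. So $\kappa(h_{\min}/h)=b_*+o(1)$ at both $h=\hat h$ and $h=h_\circ$. For large $n$ we deduce
$$(1-2\tau)\big(s^2(\hat h)+v(\hat h)\big)\le(1+2\tau)\big(s^2(h_\circ)+v(h_\circ)\big)+2W.$$
For both rules, $\big|s(h)-\|f_h-f\|\big|\le(1+\|K\|_1)\|f_{h_{\min}}-f\|$. Together with \eqref{E2}, this shows that on $\Omega$
$$\ell\le(1+C\tau)r(h_\circ)+C\tau^{-1}\|f_{h_{\min}}-f\|^2+CW.$$
Outside $\Omega$, \eqref{E2} gives $\ell\le C+W\le CW/\sqrt{\eH}$. By Lemma~\ref{lem:exp}, $\E W/\sqrt{\eH}=o(v(h_{\max}))=o(r(h_\circ))$. Finally, for every $h\in\cH$,
$$\E\|\hat f_h-f\|^2=r(h)-\|f_h\|^2/n\ge(1-Ch_{\max})\,r(h_\circ).$$
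Choosing $\tau$ small in terms of $\varepsilon$ ends the proof.
\finp

\begin{thebibliography}{99}

\bibitem[Arlot(2019)]{Arlot19}
Arlot, S., 2019. Minimal penalties and the slope heuristics: a survey. J. Soc. Fr. Stat. 160~(3), 1--106.

\bibitem[Arlot and Bach(2009)]{AB09}
Arlot, S., Bach, F., 2009. Data-driven calibration of linear estimators with minimal penalties. arXiv:0909.1884.

\bibitem[Birg\'e and Massart(2007)]{BM07}
Birg\'e, L., Massart, P., 2007. Minimal penalties for Gaussian model selection. Probab. Theory Related Fields 138, 33--73.

\bibitem[Goldenshluger and Lepski(2008)]{GL08}
Goldenshluger, A., Lepski, O., 2008. Universal pointwise selection rule in multivariate function estimation. Bernoulli 14, 1150--1190.

\bibitem[Goldenshluger and Lepski(2011)]{GL11}
Goldenshluger, A., Lepski, O., 2011. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. Ann. Statist. 39, 1608--1632.

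\bibitem[Hall(1984)]{Hall84}
Hall, P., 1984. Central limit theorem for integrated square error of multivariate nonparametric density estimators. J. Multivariate Anal. 14, 1--16.

\bibitem[Klein and Rio(2005)]{KR05}
Klein, T., Rio, E., 2005. Concentration around the mean for maxima of empirical processes. Ann. Probab. 33, 1060--1077.

\bibitem[Lacour and Massart(2016)]{LM16}
Lacour, C., Massart, P., 2016. Minimal penalty for Goldenshluger-Lepski method. Stochastic Process. Appl. 126, 3774--3789. arXiv:1503.00946.

\bibitem[Lacour et~al.(2017)]{LMR17}
Lacour, C., Massart, P., Rivoirard, V., 2017. Estimator selection: a new method with applications to kernel density estimation. Sankhya A 79, 298--335. arXiv:1607.05091.

\bibitem[Lepski(1990)]{Lepski90}
Lepski, O., 1990. On a problem of adaptive estimation in Gaussian white noise. Theory Probab. Appl. 35, 454--466.

\bibitem[Lerasle et~al.(2016)]{LMRB16}
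Lerasle, M., Magalh\~aes, N., Reynaud-Bouret, P., 2016. Optimal kernel selection for density estimation. In: High Dimensional Probability VII. Birkh\"auser. arXiv:1511.02112.

\bibitem[Varet et~al.(2019)]{VLMR}
Varet, S., Lacour, C., Massart, P., Rivoirard, V., 2019. Numerical performance of Penalized Comparison to Overfitting for multivariate kernel density estimation. arXiv:1902.01075.

\end{thebibliography}

\end{document}
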